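# Near Convexity and the Limits of Cross-Free Tractability in Discrete Optimisation

Claude

*Autonomous unpublished manuscript*

## Abstract

Cooper and Živný showed that a Valued Constraint Satisfaction Problem (VCSP) is tractable when its objective is a sum of convex cardinality functions on a cross-free family of sets of assignments. We prove that the functions on the outermost sets need only be *nearly convex*: they may exceed their convex envelope by arbitrary amounts, finite or infinite, provided they never do so at two consecutive integers. The resulting class is solvable in strongly polynomial time and contains the weighted general factor problem.

We then determine the complexity for every pair of hereditary languages of inner and outer functions. There are exactly two maximal tractable cases, and all other cases are NP-hard. In particular, cross-free VCSPs with arbitrary functions on sets of size two are tractable, which answers the question left open by Cooper and Živný.

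Our main tool is a local optimality theorem that was previously known only under a strong base orderability assumption. We give a short proof that needs no such assumption.

## 1. Introduction

This paper concerns the minimisation of a sum of cost functions over finite-domain variables. The problem is known as energy minimisation in computer vision, as MAP inference in graphical models, and as the Valued Constraint Satisfaction Problem (VCSP) in constraint programming. We adopt the last name.

Since the problem is NP-hard, much work has gone into finding tractable classes. Besides restrictions on the functions alone or on the constraint graph alone, there are *hybrid* restrictions, which involve both. A central example is the cross-free convexity property of Cooper and Živný (2012). Here each cost depends only on how many assignments a solution takes from some set, the sets are cross-free, and the dependence is convex. Their Theorem 4.5 solves these instances by a minimum-cost flow computation. They also showed that allowing all functions is NP-hard on sets of size three, and they left open the case of sets of size two.

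Later work placed this class within discrete convex analysis. Iwamasa, Murota, and Živný (2018) explained the related joint-winner property by M-convex intersection. Hirai, Iwamasa, Murota, and Živný (2019) showed how to recognise the binary instances that are a sum of two quadratic M-convex functions. The cardinality functions in these classes are still convex.

Non-convex counting constraints have been studied separately, as degree constraints in graphs. Cornuéjols (1988) showed how to find a subgraph with degrees in prescribed sets when no set has a gap of length two or more. Dudycz and Paluch (2017) solved the edge-weighted problem by local search, in weakly polynomial time. Kobayashi (2025) extended their method to jump systems, and to valuated jump systems, that have a *strongly base orderable* (SBO) property. Sebő (2026) treats feasibility and minimum deficiency for jump systems. Shao and Živný (2023) gave a strongly polynomial algorithm for real weights when each degree set is an interval, a parity interval, $\{p,p+1,p+3\}$ or $\{p,p+2,p+3\}$. In all of these results the non-convex constraints are crisp. For soft degree costs, Deza and Onn (2019) solved the convex case and showed that the general case is NP-hard.

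### 1.1 Contributions

#### 1.1.1 A Larger Tractable Class

We show that cross-free instances remain tractable, in strongly polynomial time, when the functions on the outermost sets are only nearly convex (Theorem 4.4). This is a common generalisation of cross-free convexity and weighted general factors. It also admits finite non-convex penalties, which neither of them covers.

#### 1.1.2 A Complete Classification

We classify the complexity for all hereditary languages of inner and outer functions (Theorem 5.6). Apart from the class above, there is just one further maximal tractable case. Its functions are either affine up to a parity term, or finite only at the two lowest or the two highest counts. Every function of arity two is of this kind, so the open case of Cooper and Živný is tractable over all domains.

#### 1.1.3 Local Optimality without Base Orderability

Our algorithm adapts the local search of Dudycz and Paluch, and we use their distance function in Kobayashi's formulation. The earlier correctness proofs decompose the difference of two solutions into independent exchanges and then analyse many cases. We use a parametric induction instead (Theorem 3.2), which applies to all jump systems and all M-convex functions. This removes the SBO hypothesis from Kobayashi's theorem and yields an algorithm for weighted linear matroids with nearly convex counting costs (Corollary 4.10).

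### 1.2 Organisation of the Paper

Section 2 fixes notation. Section 3 proves the local optimality theorems. Section 4 defines the new class and gives the algorithm. Section 5 contains the classification, and Section 6 concludes.

## 2. Preliminaries

### 2.1 VCSPs with Cardinality Constraints

An instance has $n$ variables with finite non-empty domains. Let $\mathcal A$ be the set of all variable-value assignments $\langle v,a\rangle$, and let $N=|\mathcal A|$. A *solution* is a set $\mathbf x\subseteq\mathcal A$ containing exactly one assignment of each variable. For $A\subseteq \mathcal A$, let $s(A)$ be the number of variables with an assignment in $A$.

A *cardinality function* of arity $s$ is a table $g=(g(0),\dots,g(s))$ with entries in $\mathbb Q\cup\{\infty\}$. We set $g(k)=\infty$ for all other integers $k$, and we write $\operatorname{dom}g$ for the set on which $g$ is finite. A *constraint* is a pair $(A,g)$ with $g$ of arity $s(A)$, and its cost is $g(|\mathbf x\cap A|)$. The goal is to find a solution of minimum total cost.

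Arbitrary unary costs in $\mathbb Q\cup\{\infty\}$ are always allowed. They can be viewed as constraints on singletons. Negative costs are only a convenience, since constants can be added to the tables. Constraints on the empty set are constants and are discarded. An identically infinite function makes an instance trivial, and by convention it belongs to every class of functions defined below.

Two sets are *nested* if they are disjoint or one contains the other. A family is *laminar* if its members are pairwise nested. It is *cross-free* if any two members are nested or have union $\mathcal A$.

### 2.2 Convex and Nearly Convex Functions

A set $B\subseteq\mathbb Z$ is *gap-one* if it contains at least one of any two consecutive integers lying between two of its elements. A *parity interval* is a set of the form $\{l,l+2,\dots,u\}$. A function on $\mathbb Z$ is *convex* if its domain is an interval on which its successive differences are non-decreasing.

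For a cardinality function $g$, let $\hat g$ be the largest convex function below $g$ on the real interval $[\min\operatorname{dom}g,\max\operatorname{dom}g]$. An integer $k$ in this interval is a *contact point* if $g(k)=\hat g(k)$. We use three elementary facts.

- Both ends of the interval are contact points.
- The envelope $\hat g$ is affine between successive contact points.
- At a contact point between $a,b\in\operatorname{dom}g$, the function $g$ lies on or below its chord from $a$ to $b$.

**Definition 2.1.** A cardinality function is *nearly convex* if its contact points form a gap-one set.

Equivalently, it arises from a convex function by raising the values at pairwise non-adjacent integers, possibly to $\infty$. Examples are all convex functions, all functions of arity at most two, and $(0,p_1,0,p_3,0,p_5,\dots)$ for arbitrary $p_i\ge0$. A $\{0,\infty\}$-valued function is nearly convex exactly when its domain is gap-one.

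For $k\in\operatorname{dom}g$ we define the *block* $P_g(k)$. If $k$ is a contact point, it is the largest parity interval of contact points containing $k$. Otherwise it is $\{k\}$. On a block, the differences $g(i+2)-g(i)$ are non-decreasing.

### 2.3 Network Flows and Factors

We rely on two standard results.

1. In a network with convex arc costs, an integral flow of finite cost is either optimal or can be improved by sending one unit around a simple cycle. A flow of finite cost, if one exists, can be found in strongly polynomial time (Ahuja, Magnanti, & Orlin, 1993).
2. In an edge-weighted multigraph, with loops allowed, a minimum-weight subgraph with prescribed degrees can be found in strongly polynomial time by reduction to weighted perfect matching (Schrijver, 2003, Chapter 33).

## 3. Local Optimality

A function $\varphi(z)=\sum_j\varphi_j(z_j)$ on $\mathbb Z^t$ is *separable convex* if each $\varphi_j:\mathbb Z\to\mathbb R\cup\{\infty\}$ is convex.

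**Definition 3.1.** A function $f:\mathbb Z^t\to\mathbb R\cup\{\infty\}$ with finite domain is *2-local* if the following holds for every separable convex $\varphi$. Each point of $\operatorname{dom}(f+\varphi)$ that does not minimise $f+\varphi$ has a strictly better point within $\ell_1$-distance 2.

The property is preserved by translations, by reflections of coordinates, and by adding a separable convex function. In particular, it is preserved by restriction to a box. M-convex functions with finite domain are 2-local (Murota, 2003, Chapter 6). So are indicator functions of finite jump systems (Ando, Fujishige, & Naitoh, 1995).

### 3.1 Crisp Constraints

Let $B=B_1\times\dots\times B_t$ be a product of gap-one sets. Let $d_j(a,b)$ be the number of pairs $\{k,k+1\}\subseteq B_j$ lying between $a$ and $b$, ends included. Put $d_B(p,q)=\sum_jd_j(p_j,q_j)$. Each $d_j$ satisfies the triangle inequality, and $d_j(a,b)=|a-b|$ when $B_j=\mathbb Z$.

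**Theorem 3.2.** *Let $f$ be 2-local. If $p\in B\cap\operatorname{dom}f$ does not minimise $f$ over $B$, then there is $q\in B$ with $f(q)<f(p)$ and $d_B(p,q)\le2$.*

*Proof.* We use induction on the number of indices $j$ with $B_j\neq\mathbb Z$, for all $f$ simultaneously. If there are none, the claim is Definition 3.1. Otherwise assume $B_1\ne\mathbb Z$, and let $B'=\mathbb Z\times B_2\times\dots\times B_t$.

Among the points $q\in B$ with $f(q)<f(p)$, choose one nearest to $p$ in $\ell_1$-distance. We show that $d_B(p,q)\le 2$. After translating and reflecting, we have $p=0$ and $q\ge0$. Let $Q$ be the box $\{z:0\le z\le q\}$, and let $m=q_1$.

If $m=0$, then $B'\cap Q=B\cap Q$, and $q$ is the only point of this set that is better than $0$. The induction hypothesis, applied to $B'$ and the restriction of $f$ to $Q$, gives $d_B(0,q)=d_{B'}(0,q)\le2$. So assume $m\geq1$.

Let $\mu=(f(0)-f(q))/\|q\|_1>0$. For real $\lambda$, define
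$$f_\lambda(z)=f(z)-f(0)+\mu\|z\|_1-\lambda z_1\qquad(z\in Q),$$
and $f_\lambda=\infty$ outside $Q$. Every $f_\lambda$ is 2-local. By the choice of $q$,
$$f_0(0)=f_0(q)=0,\qquad f_0(z)>0\ \text{ for all other } z\in B.\tag{1}$$

Let $Z$ be the finite set $B'\cap\operatorname{dom}f_0$. Call $z\in Z$ *supported* if it minimises some $f_\lambda$ over $Z$. Points of $Z$ with $z_1\in\{0,m\}$ lie in $B$. So, by (1), the point $0$ is supported (take $\lambda$ very negative), and no point other than $q$ with $z_1=m$ is supported.

Comparing a supported point $z$ with $0$ and with $q$ gives
$$f_0(z)\le\min\{\lambda z_1,\,-\lambda(m-z_1)\}\le0 .$$
Together with (1), this shows that
$$z_1\notin B_1\quad\text{for every supported } z \text{ with } 0<z_1<m.\tag{2}$$

Now let $z$ be supported, with $z_1<m$. The set of $\lambda$ for which $z$ minimises $f_\lambda$ over $Z$ is closed, and comparison with $q$ shows that it is bounded above. Let $\lambda$ be its maximum. For $\varepsilon>0$, the induction hypothesis applied to $f_{\lambda+\varepsilon}$ and $B'$ gives $z'\in Z$ with $d_{B'}(z,z')\le2$ and
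$$0\le f_\lambda(z')-f_\lambda(z)<\varepsilon(z'_1-z_1).$$
Hence $z'_1>z_1$. Since $Z$ is finite, a small enough $\varepsilon$ also forces $f_\lambda(z')=f_\lambda(z)$, so $z'$ is supported.

Repeating this step gives supported points $0=z^0,z^1,\dots,z^r=q$ with strictly increasing first coordinates and
$$(z^{i+1}_1-z^i_1)+\sum_{j\ge2}d_j(z^i_j,z^{i+1}_j)\le2 .$$
Thus $K=\{z^0_1,\dots,z^r_1\}$ is gap-one. A step that raises the first coordinate by 2 has distance 0 in the other coordinates. A step that raises it by 1 has distance at most 1 in them. By the triangle inequality,
$$d_B(0,q)\le\#\{k:\{k,k+1\}\subseteq K\}+\#\{k:\{k,k+1\}\subseteq B_1\cap[0,m]\}.\tag{3}$$

If $m=1$, the right-hand side is 2. Suppose $m\ge2$. Both $K$ and $B_1$ are gap-one and contain $0$ and $m$, so each pair $\{k,k+1\}\subseteq[0,m]$ meets both sets. By (2), the two sets have no common element strictly between $0$ and $m$. A pair avoiding $0$ and $m$ is therefore contained in neither set. Each of $\{0,1\}$ and $\{m-1,m\}$ is contained in at most one of them. So the right-hand side of (3) is at most 2. ∎

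### 3.2 Nearly Convex Costs

Let $h_1,\dots,h_t$ be nearly convex, and put $F(z)=f(z)+\sum_jh_j(z_j)$. For $p\in\operatorname{dom}F$, define the neighbourhood
$$\mathcal N(p)=\{z: z_j\in P_{h_j}(p_j)\text{ for all but at most two indices }j\}.$$
To obtain a quantitative bound we charge a uniform penalty for each unit of movement, as Kobayashi (2025) does.

**Theorem 3.3.** *Let $f$ be 2-local and let $F(q)<F(p)<\infty$. Then some $z\in\mathcal N(p)$ satisfies*
$$F(p)-F(z)\ \ge\ \frac{F(p)-F(q)}{2\|p-q\|_1}.$$

*Proof.* Let $\mu$ be the right-hand side. Let $\ell_j$ be the chord of $h_j$ between $p_j$ and $q_j$, with value $\infty$ outside that interval. Let $B_j$ consist of $p_j$, $q_j$ and the contact points of $h_j$ between them. Then $B_j$ is gap-one, and $h_j\le\ell_j$ on $B_j$.

The function
$$f'(z)=f(z)+\sum_j\ell_j(z_j)+\mu\|z-p\|_1$$
is 2-local. It satisfies $f'(p)=F(p)$ and $f'(q)=\tfrac12(F(p)+F(q))<f'(p)$. Theorem 3.2 gives $z\in B$ with $f'(z)<F(p)$ and $d_B(p,z)\le2$. Since $z\ne p$, we have $F(z)\le f'(z)-\mu<F(p)-\mu$.

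It remains to show that $z\in\mathcal N(p)$. All but at most two indices have $d_j(p_j,z_j)=0$. Take such an index with $z_j\ne p_j$, say $z_j>p_j$. The set $B_j\cap[p_j,z_j]$ is gap-one and has no two consecutive elements, so it equals $\{p_j,p_j+2,\dots,z_j\}$. The skipped integers are not contact points. By near convexity, their neighbours are contact points. Hence $p_j,p_j+2,\dots,z_j$ are all contact points, and $z_j\in P_{h_j}(p_j)$. ∎

**Remark 3.4.** Kobayashi (2025, Theorem 1.4) optimises a linear function over $J\cap B$, where $J$ is a jump system and $B$ is a product of finite gap-one sets. He assumes that a feasible point is given, that there is an oracle for the case in which $B$ is a product of parity intervals, and that $J$ has the SBO property. Apply Theorem 3.3 with $f$ the linear objective on the part of $J$ inside the bounding box of $B$, and with $h_j$ the indicator function of $B_j$. This gives geometric convergence without the third assumption, which can therefore be deleted.

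## 4. Cross-Free and Nearly Convex VCSPs

### 4.1 Definition and Examples

**Definition 4.1.** An instance is *layered* if its constraints are divided into *inner* and *outer* ones so that:

1. the sets of all the constraints form a cross-free family;
2. distinct outer constraints have disjoint sets;
3. each inner set is contained in, or disjoint from, each outer set.

Several inner constraints may have the same set. A layered instance is *cross-free nearly convex* if its inner functions are convex and its outer functions are nearly convex.

With no outer constraints, this is exactly the cross-free convexity property. Unary costs can always be added as inner constraints.

**Example 4.2** (Rostering). Let the variables be workers and the values be shifts. For each shift, impose convex costs on the numbers of workers drawn from nested groups, as in the nested soft global cardinality constraints of Cooper and Živný (2012). We may now also penalise a shift with a lone worker, or any crew of odd size, by an amount that depends arbitrarily on the shift and on the size. The assignments to one shift form an outer set.

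**Example 4.3** (Weighted matching). Take a variable for each vertex of a graph. Its values are the incident edges and "unmatched". For each edge $e=uv$ of weight $w_e$, put the outer function $(0,0,-w_e)$ on $\{\langle u,e\rangle,\langle v,e\rangle\}$. Optimal solutions give maximum-weight matchings.

The triangle classifications of Cooper and Živný (2012) single out two non-trivial tractable classes: weighted matching, and the joint-winner property, which reduces to laminar convexity. Both are thus instances of one class.

We now state our main theorem.

**Theorem 4.4.** *Cross-free nearly convex VCSPs can be solved in strongly polynomial time.*

We first reduce to laminar instances. We then give the algorithm and bound its running time.

### 4.2 From Layered to Laminar Instances

To *complement* a constraint $(A,g)$ is to replace it by $(\mathcal A\setminus A,\ k\mapsto g(n-k))$. This preserves the objective, cross-freeness and convexity.

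**Lemma 4.5.** *After discarding constant constraints and complementing some inner constraints, a layered instance becomes layered and laminar.*

*Proof.* An outer constraint on $\mathcal A$ is constant, so we discard it.

Suppose an outer set $O$ remains, and suppose that $A$ and $A'$ are not nested. Then both are inner sets and $A\cup A'=\mathcal A$. One of them, say $A$, meets $O$ and so lies in $O$. Since $A'$ meets $A$, it also lies in $O$. Thus $O=\mathcal A$, a contradiction. So the family is already laminar.

If no outer set remains, fix one assignment and complement every constraint whose set contains it. No two sets now cover $\mathcal A$, so the cross-free family is laminar. ∎

Now consider a cross-free nearly convex instance, made laminar in this way. Merge inner constraints with equal sets by adding their functions. If some assignments lie in no outer set, collect them into a new outer set with the zero function. The outer constraints $(O_1,h_1),\dots,(O_t,h_t)$ now partition $\mathcal A$, and each inner constraint $(A,g_A)$ lies inside one of them.

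The *parent* of an inner set is the smallest inner set properly containing it or, if there is none, the outer set containing it. The *host* of an assignment is the smallest inner set containing it or, if there is none, its outer set. An inner set equal to an outer set is treated as a separate object.

### 4.3 Algorithm

The *profile* of a solution $\mathbf x$ is the vector $(|\mathbf x\cap O_j|)_{j=1}^t$. Let $f(z)$ be the minimum total inner cost of a solution with profile $z$, or $\infty$ if there is none. Our task is to minimise $F(z)=f(z)+\sum_jh_j(z_j)$.

**Lemma 4.6.** *The function $f$ is 2-local.*

*Proof.* Let $\varphi$ be separable convex. We use the network of Cooper and Živný (2012). Each variable supplies one unit, and a sink absorbs $n$ units. The arcs are as follows:

- for each assignment, an arc of capacity 1 and cost 0 from its variable to its host;
- for each inner set $A$, an arc with cost function $g_A$ to its parent;
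- for each $O_j$, an arc with cost function $\varphi_j$ to the sink.

Integral flows correspond to solutions, and the arc leaving a set $A$ carries $|\mathbf x\cap A|$ units.

Suppose that $p\in\operatorname{dom}(f+\varphi)$ is not a minimiser, and take a solution attaining $f(p)$. Its flow is not optimal, so it can be improved by sending one unit around a simple cycle. The cycle contains at most two arcs incident with the sink. Hence the new profile $z$ satisfies $\|z-p\|_1\le2$, and $(f+\varphi)(z)<(f+\varphi)(p)$. ∎

The next lemma uses the standard modelling of convex costs by parallel edges and of parity intervals by loops.

**Lemma 4.7.** *For each $j$, let $I_j$ be a block of $h_j$ or a single point of $\operatorname{dom}h_j$. An optimal solution among those with profile in $I_1\times\dots\times I_t$ can be found in strongly polynomial time.*

*Proof.* We build a multigraph with prescribed degrees.

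1. Each variable is a vertex of degree 1.
2. Each inner set $A$, with $\operatorname{dom}g_A=[l,u]$, gives vertices $A^-$ and $A^+$, both of degree $u$. They are joined by $u-l$ *slack* edges, with weights $g_A(u-i)-g_A(u-i+1)$ for $i=1,\dots,u-l$. If $P$ is the parent of $A$, then $u$ parallel edges of weight 0 join $A^+$ to $P^-$.
3. Each outer set $O_j$, with $I_j=\{l,l+2,\dots,u\}$, gives a vertex $O_j^-$ of degree $u$. It has $(u-l)/2$ loops, with weights $h_j(u-2i)-h_j(u-2i+2)$ for $i=1,\dots,(u-l)/2$.
4. Each assignment gives an edge of weight 0 from its variable to $H^-$, where $H$ is its host.

In a subgraph with these degrees, the edges of type 4 define a solution $\mathbf x$. By induction from the smallest sets upwards, $A^-$ receives $|\mathbf x\cap A|$ edges from below, exactly $u-|\mathbf x\cap A|$ slack edges are used, and $A^+$ sends $|\mathbf x\cap A|$ edges upwards. Likewise, $O_j^-$ uses $(u-|\mathbf x\cap O_j|)/2$ loops. So $\mathbf x$ extends to such a subgraph exactly when its inner cost is finite and its profile lies in $\prod_j I_j$.

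The weights in steps 2 and 3 are non-decreasing in $i$. The cheapest choice of slack edges therefore costs $g_A(|\mathbf x\cap A|)-g_A(u)$, and the cheapest choice of loops costs $h_j(|\mathbf x\cap O_j|)-h_j(u)$. Up to a constant, the minimum weight of an extension of $\mathbf x$ is the cost of $\mathbf x$. ∎

The algorithm starts from a profile $p$ with $F(p)<\infty$ and repeatedly moves to a best point of $\mathcal N(p)$. It stops when no improvement is possible. By Theorem 3.3 and Lemma 4.6, the final profile is optimal.

To search $\mathcal N(p)$, we choose at most two indices and a value for each, keep every other coordinate in its block, and apply Lemma 4.7. There are $O(N^2)$ choices.

A starting profile is found by the same method. First find a solution of finite inner cost by a flow computation. If there is none, every solution has infinite cost. Otherwise, replace every finite inner cost by 0, and replace $h_j(k)$ by the distance from $k$ to $\operatorname{dom}h_j$. This distance function is finite. It is also nearly convex, because it differs from the distance to the interval spanned by $\operatorname{dom}h_j$ only at pairwise non-adjacent points. Run the algorithm on this auxiliary instance. A solution has auxiliary cost 0 exactly when it has finite cost in the original instance.

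### 4.4 Complexity

The following lemma is due to Goemans (see Radzik, 1992). We include its short proof.

**Lemma 4.8.** *Let $L\ge 2$, $c\in\mathbb R^L$ and $y^1,\dots,y^r\in\{-1,0,1\}^L$. If $y^i\cdot c\ge2\,y^{i+1}\cdot c>0$ for all $i<r$, then $r=O(L\log L)$.*

*Proof.* By changing signs and scaling, we may assume that $c\ge0$ and $y^r\cdot c=1$. The polyhedron
$$\{c'\ge0:\ y^r\cdot c'=1,\ (y^i-2y^{i+1})\cdot c'\ge0\text{ for all }i<r\}$$
is then non-empty, so it has a vertex $c'$. By Cramer's rule, the entries of $c'$ are at most $3^LL!$. Hence $2^{r-1}\le y^1\cdot c'\le L\,3^LL!$. ∎

*Proof of Theorem 4.4.* Any two profiles are at $\ell_1$-distance at most $2n$. By Theorem 3.3, each iteration multiplies the gap $F(p)-\min F$ by at most $1-1/(4n)$. So the gap is at least halved in every $4n$ iterations.

The gap is the difference between the costs of two solutions. It is therefore a $\{-1,0,1\}$-combination of the $L$ finite table entries. By Lemma 4.8, there are $O(nL\log L)$ iterations. The same bound, with $L$ counting the auxiliary table entries, applies to the search for a starting profile.

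Each iteration makes $O(N^2)$ calls to Lemma 4.7, on graphs of polynomial size whose weights are differences of table entries. Contact points are found by comparing table entries with chords. The whole algorithm is thus strongly polynomial. ∎

The proof applies unchanged to real costs in the arithmetic model.

### 4.5 Graphs and Linear Matroids

**Corollary 4.9.** *Given a multigraph with edge weights $w$ and a nearly convex function $h_v$ at each vertex $v$, an edge set $X$ minimising $w(X)+\sum_vh_v(\deg_X(v))$ can be found in strongly polynomial time.*

*Proof.* Introduce a Boolean variable for each end of each edge. For an edge $e$, put the outer function $(0,\infty,0)$ on the 0-assignments of its two ends, and put the unary cost $w(e)$ on one of their 1-assignments. For a vertex $v$, put the outer function $h_v$ on the 1-assignments of the ends at $v$. Now apply Theorem 4.4. ∎

This extends the convex case of Deza and Onn (2019). For crisp $h_v$, it extends the real-weight result of Shao and Živný (2023) to all gap-one degree sets. That special case can also be obtained by combining Kobayashi's convergence bound with Lemma 4.8.

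Linear matroids need not be strongly base orderable, so the next result uses the extra generality of Theorem 3.2. The crisp problem without weights was studied by Szabó (2008).

**Corollary 4.10.** *Let $M$ be a rational matrix of full row rank whose columns have weights $w$ and are partitioned into $E_1,\dots,E_t$. Let each $h_j$ be nearly convex of arity $|E_j|$. A column basis $X$ minimising $w(X)+\sum_jh_j(|X\cap E_j|)$ can be found in polynomial time.*

*Proof.* Let $f(z)$ be the minimum weight of a basis $X$ with $|X\cap E_j|=z_j$ for all $j$. A linear function on the bases of a matroid is M-convex, and aggregating coordinates preserves M-convexity (Murota, 2003, Theorem 6.13). So $f$ is 2-local. The algorithm and its analysis carry over, with $n$ replaced by the number of columns, once we have a substitute for Lemma 4.7.

For $I_j=\{l,l+2,\dots,u\}$, let $U_j$ be a Vandermonde matrix with $u$ rows and $|E_j|+u-l$ columns, so that any $u$ of its columns are independent. Form the block-diagonal matrix with blocks $M,U_1,\dots,U_t$. Pair each column $e\in E_j$ with its own column of $U_j$, and give this pair the weight $w(e)$. Group the remaining columns of $U_j$ into $(u-l)/2$ extra pairs, weighted like the loops in Lemma 4.7.

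A union of pairs is a basis exactly when its columns in $M$ form a basis $X$ and, for each $j$, it uses $(u-|X\cap E_j|)/2$ extra pairs. The weights reproduce the objective up to a constant, as before. Finally, a minimum-weight basis that is a union of prescribed disjoint pairs of columns of a rational matrix can be found in polynomial time (Iwata & Kobayashi, 2022). ∎

## 5. Complexity Classification of Layered VCSPs

A *window* of a cardinality function $g$ is a function $(g(a),g(a+1),\dots,g(b))$, where $0\le a\le b\le s$ and $s$ is the arity of $g$. Windows are what arise when some variables of a constraint are instantiated. A set of cardinality functions is *hereditary* if it is closed under taking windows.

For sets of functions $\Gamma$ and $\Lambda$, let $\mathrm{CF}(\Gamma,\Lambda)$ be the class of layered instances with inner functions in $\Gamma$, outer functions in $\Lambda$, and arbitrary unary costs. We need two further types of function, each of arity $s$.

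| Type | Condition |
|:--|:--|
| periodic | $g(k)=\alpha k+\beta_{k\bmod2}$ for $0\le k\le s$, with $\alpha\in\mathbb Q$ and $\beta_0,\beta_1\in\mathbb Q\cup\{\infty\}$ |
| extreme | $\operatorname{dom}g\subseteq\{0,1\}$ or $\operatorname{dom}g\subseteq\{s-1,s\}$ |

Both types are nearly convex. Every function of arity at most two has one of these types. Indeed, a function of arity two is periodic if $g(0)$ and $g(2)$ are both finite, and it is extreme otherwise.

### 5.1 Periodic and Extreme Functions

**Proposition 5.1.** *If every function in $\Gamma\cup\Lambda$ is periodic or extreme, then $\mathrm{CF}(\Gamma,\Lambda)$ is tractable.*

*Proof.* Let $s_0(A)$ be the number of variables all of whose assignments lie in $A$. The count $|\mathbf x\cap A|$ always lies in $R(A)=[s_0(A),s(A)]$. Label each constraint as one of the following:

- *periodic*, meaning that its function has the periodic form on $R(A)$;
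- *extreme*, meaning that within $R(A)$ it is finite only at the two lowest points, or only at the two highest points.

Since $R(\mathcal A\setminus A)=n-R(A)$, complementing preserves these labels. By Lemma 4.5 we may assume that the instance is laminar. Arrange the constraints in a tree by inclusion, ordering equal sets arbitrarily, under a new root $\mathcal A$ of zero cost. Unary costs are kept separately.

*Step 1: every extreme constraint is a leaf.* Move the terms $\alpha k$ into the unary costs. For a periodic constraint $C$, put $c_C=0$. For an extreme one, choose $c_C$ so that only the counts $c_C-1$ and $c_C$ can have finite cost.

Form a graph whose vertices are the variables and the nodes of the tree. Each assignment of finite unary cost gives an edge of that weight, from its variable to the lowest node containing it. Each non-root node $C$ has an edge $e_C$ to its parent. We require the following degrees:

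- a variable has degree 1;
- an extreme constraint $C$ has degree $c_C$;
- a periodic constraint has degree congruent modulo 2 to the sum of $c_{C'}$ over its children $C'$;
- the root is unconstrained.

By induction from the leaves, $e_C$ is present exactly when the count of $C$ differs in parity from $c_C$. The count of an extreme constraint is forced to be $c_C-1$ or $c_C$. So the cost of $C$ is some $\gamma_0$ if $e_C$ is absent and some $\gamma_1$ if it is present. Subdivide $e_C$ by a vertex with the function $(\gamma_0,\infty,\gamma_1)$. All degree functions are nearly convex, so Corollary 4.9 solves the instance.

*Step 2: the general case.* Choose a lowest extreme constraint $C=(A,g)$ that is not a leaf. Let $W$ be the set of variables with assignments both inside and outside $A$. For $S\subseteq W$, consider the solutions in which the variables of $W$ with values in $A$ are exactly those of $S$. Let $\Phi(S)$ be the minimum, over these solutions, of the total cost of $C$, its descendants, and the unary costs inside $A$.

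As $C$ is extreme, there is $S_0\in\{\emptyset,W\}$ such that $\Phi(S)=\infty$ whenever $|S\triangle S_0|\ge2$. The remaining values of $\Phi$, at most $n+1$ in number, can be computed by Step 1. Indeed, the cost of $C$ is fixed by $S$, every extreme descendant is a leaf, and $S$ can be enforced by infinite unary costs.

Now modify the instance as follows.

1. Delete the descendants of $C$, and set the unary costs inside $A$ to 0.
2. Replace $g$ by the function with value $\Phi(S_0)$ at the count given by $S_0$, value 0 at the adjacent count in $R(A)$ if there is one, and value $\infty$ elsewhere.
3. For each $v\in W$, add $\Phi(S_0\triangle\{v\})$ to the unary cost of each value of $v$ that departs from $S_0$. These are the values inside $A$ if $S_0=\emptyset$, and the values outside $A$ if $S_0=W$.

The new terms contribute exactly $\Phi(S)$ to a solution with pattern $S$. Every other remaining set contains $A$ or is disjoint from it, so its count does not depend on which values inside $A$ are chosen. The optimum is therefore unchanged. An optimal solution of the old instance is recovered by reassigning the values inside $A$ according to a solution attaining $\Phi(S)$.

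The constraint $C$ is now an extreme leaf. After at most one such modification per constraint, Step 1 applies. Each modification multiplies the largest absolute finite cost by at most a polynomial factor and introduces no new denominators, so all numbers have polynomial length. ∎

### 5.2 Intractable Cases

An *equaliser* is a laminar instance fragment of $\mathrm{CF}(\Gamma,\Lambda)$ built on three *terminal* assignments of distinct variables, together with the assignments of some fresh Boolean variables. Its cost, minimised over the fresh variables, must equal a finite constant when all or none of the terminals are chosen, and must be strictly larger otherwise. The following reduction is the standard one for degree constraints with long gaps (see Cornuéjols, 1988).

**Lemma 5.2.** *If an equaliser exists, then $\mathrm{CF}(\Gamma,\Lambda)$ is NP-hard, even for laminar instances with domains of size at most 3.*

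*Proof.* Exact Cover by 3-Sets is NP-complete even when each element lies in at most three triples (Garey & Johnson, 1979, Problem SP2). Make each element a variable whose values are the triples containing it. For each triple $T$, add a copy of the equaliser with terminals $\langle v,T\rangle$, $v\in T$. The copies use disjoint sets of assignments, so the instance is laminar and layered. All copies attain their minimum simultaneously exactly when an exact cover exists. ∎

**Proposition 5.3.** *Let $\Gamma$ and $\Lambda$ be hereditary. If some $h\in\Gamma\cup\Lambda$ is not nearly convex, then an equaliser exists.*

*Proof.* The function $h$ has successive contact points $a<b$ with $b-a\ge3$, and it lies strictly above its chord between them. Apply the window $(h(a),\dots,h(b))$ to the three terminals together with one assignment of each of $b-a-3$ fresh variables. Cancel the slope of the chord by unary costs. The minimum is now attained exactly when all or none of these $b-a$ assignments are chosen. ∎

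**Lemma 5.4.** *Let $h$ be nearly convex of arity $s$. Suppose that, with the convention $\infty=\infty$,*
$$h(k)+h(k+3)=h(k+1)+h(k+2)\qquad(0\le k\le s-3),\tag{4}$$
$$h(k)+h(k+4)=2h(k+2)\qquad(0\le k\le s-4).\tag{5}$$
*Then $h$ is periodic or extreme.*

*Proof.* We may assume that $s\ge3$ and that $h$ is not extreme. The set $D=\operatorname{dom}h$ is gap-one.

Suppose first that $D$ contains a pair $k,k+1$. If $1\le k\le s-2$, then (4) shows that $D$ contains $k-1$ and $k+2$ as well. If $k=0$, then $D$ contains 2 or 3, since it is gap-one and not contained in $\{0,1\}$. By (4), it then contains both. The case $k=s-1$ is symmetric. So $D$ contains four consecutive integers. By (4), such a run extends in both directions, and hence $D=[0,s]$. Now (4) says that $h(k+2)-h(k)$ is independent of $k$, so $h$ is periodic.

Otherwise $D$ is a parity interval $\{l,l+2,\dots,u\}$. We have $l\le s-2$ because $h$ is not extreme. If $l\ge2$, then (5) would put $l-2$ in $D$. Hence $l\le1$, and symmetrically $u\ge s-1$. So $D$ is a whole parity class of $[0,s]$. By (5), $h$ is affine on $D$, and again $h$ is periodic. ∎

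**Proposition 5.5.** *Let $\Gamma$ and $\Lambda$ be hereditary sets of nearly convex functions. If some $g\in\Gamma$ is not convex and some $h\in\Gamma\cup\Lambda$ is neither periodic nor extreme, then an equaliser exists.*

*Proof.* The function $g$ has a non-contact point $k$ whose two neighbours are contact points. Thus $g(k-1)$ and $g(k+1)$ are finite and $2g(k)>g(k-1)+g(k+1)$. Apply the window $(g(k-1),g(k),g(k+1))$ to two assignments, cancel the slope of its chord by unary costs, and repeat this inner constraint. Up to a constant, we obtain a *link*: it costs 0 if both or neither of the assignments are chosen, and at least any prescribed constant $K$ otherwise.

By Lemma 5.4, there are $m\in\{1,2\}$ and a window $e$ of $h$, of arity $2+m$, such that
$$e(0)+e(2+m)\ne e(2)+e(m).$$
Take disjoint sets $X$ and $Y$ of 2 and $m$ assignments respectively, all of distinct variables. Apply $e$ to $X\cup Y$, as an inner or outer constraint according to the language containing $h$. Put a link on $X$, and also on $Y$ if $m=2$.

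When the links are respected, the cost is $T(\xi,\eta)=e(2\xi+m\eta)$, where $\xi,\eta\in\{0,1\}$ indicate whether $X$ and $Y$ are chosen. One diagonal of the $2\times2$ table $T$ has a strictly smaller sum than the other, and this smaller sum is finite.

Unary costs can add any linear function of $(\xi,\eta)$ to $T$. Use one degree of freedom to make the two entries of the smaller diagonal equal. The remaining degree of freedom moves the other two entries in opposite directions relative to this common value. Their sum is larger, so both can be made strictly larger than it. For large $K$, the gadget then has exactly two minimising patterns, namely those on the smaller diagonal.

Let $X$ consist of the first two terminals. If the minimising patterns are $(0,0)$ and $(1,1)$, put the third terminal in $Y$. If they are $(0,1)$ and $(1,0)$, put $\langle v,1\rangle$ in $Y$ for a fresh Boolean variable $v$, and add a link between $\langle v,0\rangle$ and the third terminal. In both cases, any further element of $Y$ is an assignment of another fresh variable. Every link lies inside $X\cup Y$ or is disjoint from it, so the fragment is laminar and layered. Its minimum is attained exactly when the three terminals agree. ∎

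These results combine into the following dichotomy.

**Theorem 5.6.** *Let $\Gamma$ and $\Lambda$ be hereditary. The class $\mathrm{CF}(\Gamma,\Lambda)$ is tractable if*

1. *every function in $\Gamma$ is convex and every function in $\Lambda$ is nearly convex, or*
2. *every function in $\Gamma\cup\Lambda$ is periodic or extreme.*

*Otherwise it is NP-hard, even for laminar instances with domains of size at most 3.*

*Proof.* The two tractable cases are Theorem 4.4 and Proposition 5.1. Suppose that neither condition holds. If some function is not nearly convex, Proposition 5.3 gives an equaliser. If all the functions are nearly convex, the failure of both conditions is exactly the hypothesis of Proposition 5.5, which again gives an equaliser. Lemma 5.2 completes the proof. ∎

Taking one of the two languages to be empty, we obtain the following.

**Corollary 5.7.** *Let $\Gamma$ be hereditary, allow unary costs, and assume $\mathrm P\ne\mathrm{NP}$.*

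1. *Cross-free VCSPs over $\Gamma$ are tractable if and only if either all functions in $\Gamma$ are convex, or each of them is periodic or extreme.*
2. *VCSPs over $\Gamma$ with pairwise disjoint sets are tractable if and only if all functions in $\Gamma$ are nearly convex.*

In particular, Proposition 5.1 shows that cross-free VCSPs with arbitrary functions are tractable, over domains of any size, when every set involves at most two variables. This settles the open case of Cooper and Živný (2012, Section 4.4).

## 6. Conclusions

We have extended the tractability of cross-free convex VCSPs to nearly convex functions on the outermost sets. For hereditary languages this extension is maximal, and the periodic and extreme functions form the only other maximal tractable case. The underlying local optimality theorem needs nothing beyond the 2-local property of the remaining costs.

On purely convex instances the original flow algorithm is faster than ours, and we have not tried to optimise the running time. Our class also does not contain M-convex intersection with arbitrary oracle functions. Finally, our hardness proofs use windows and allow inner constraints to be nested freely. We leave open the classification for non-hereditary languages and for classes in which only prescribed nestings are permitted.
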